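\documentclass[12pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\alg}{\textsc{A}}
\newcommand{\dual}{\textsc{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{Edge-weighted Online Matching with Capacities:\\
Approaching $1-\frac1e$ at a Quadratic Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This article studies edge-weighted online bipartite matching with free disposal, where each offline vertex keeps its $k$ heaviest edges.
We give a randomized online primal dual algorithm whose competitive ratio is $1-\frac1e-O(\frac1{k^2})$.
To our knowledge, the best earlier bound for large $k$ was $1-\frac1e-\Theta(\frac1k)$, which is optimal among deterministic algorithms.
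The main ingredient is a multiway online correlated selection (OCS) that follows any given marginals with constant sub-exponential error in every interval of rounds.
The improvement is asymptotic in $k$.
For $k=1$ we do not improve the best known ratio of $0.6$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of edge-weighted online bipartite matching has a set $L$ of offline vertices, known in advance, and a set $R=\{1,\dots,T\}$ of online vertices, which arrive in this order.
When $j$ arrives, it reveals a weight $w_{ij}\ge0$ for each $i\in L$, and the algorithm either assigns it to one offline vertex or discards it.
Each $i\in L$ has a \emph{capacity} $k_i\ge1$.
It may receive any number of online vertices, and contributes the sum of its $k_i$ heaviest edges to the objective.
This is the \emph{free disposal} model of \citet{FKMMP09}.
The instance is fixed independently of the algorithm's randomness.
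No algorithm beats $1-\frac1e$, even with unit weights \citep{KVV90,MSVV07}.

Most recent work concerns unit capacities.
\citet{Z17} was the first to beat the ratio $\frac12$ of the greedy algorithm.
\citet{H19} recast his algorithm in terms of \emph{online correlated selection} (OCS) and reported a ratio of $0.514$; the subsequent joint paper of \citet{FHTZ22} proves $0.5086$.
Better selection procedures gave $0.519$ \citep{GHHNYZ21}, $0.5368$ \citep{BC21}, and $0.556$ \citep{HPYZ26,FH26}.
The current record is $0.6$, from the revised version of \citet{FH26}.
These ratios carry over to any capacities, by splitting a vertex into unit copies.

If all capacities are at least $k$, the deterministic algorithm of \citet{FKMMP09} has ratio
\[
    1-\Big(1+\frac1k\Big)^{-k}=1-\frac1e-\Theta\Big(\frac1k\Big)~,
\]
which exceeds $0.6$ once $k\ge6$.
\citet{KP00} showed that no deterministic algorithm does better.
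We show that randomization squares the gap to $1-\frac1e$.

\begin{theorem}
    \label{thm:main}
    There is an absolute constant $c$ with the following property.
    For every $k\ge1$, edge-weighted online bipartite matching with free disposal has a randomized online primal dual algorithm that is
    \[
        \Big(1-\frac1e-\frac{c}{k^2}\Big)\text{-competitive}
    \]
    on all instances whose capacities are at least $k$.
\end{theorem}

The constant does not depend on the number of vertices or on the weights.
The theorem also covers the unit-capacity instances in which the offline vertices come in known groups of at least $k$ identical copies.

The scope of the result should be stated plainly.
The ideal statement is a ratio of exactly $1-\frac1e$ for unit capacities.
We neither prove nor refute it, and we do not improve the ratio $0.6$ for general unit-capacity instances.
Moreover, our constant $c$ is very large and has not been optimized, so Theorem~\ref{thm:main} overtakes the earlier bounds only for very large $k$.

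The algorithm computes a fractional assignment and rounds it with an OCS.
If the number of edges that a vertex receives has standard deviation $\sigma$, a suitably smoothed fractional algorithm loses about $\sigma^2/k^2$.
Independent rounding has $\sigma^2\approx k$.
Our OCS has $\sigma=O(1)$ on every interval of rounds.
The rounds whose weights exceed a given level need not form an interval, and on them the error can be larger.
However, every round that interrupts them leaves some slack in the dual, and we show that this slack pays for the extra error.

Several ingredients come from earlier work.
The analysis by weight-levels is due to \citet{DHKMY16}, and the treatment of a concave surrogate objective follows \citet{DJ12}.
Charging the interrupting rounds to the dual credit of higher levels appears in \citet{FHTZ22}, \citet{BC21}, and \citet{FH26}.
The OCS builds on online discrepancy minimization \citep{ALS21,KRR24}.
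In particular, balancing with a stationary random walk is the idea of \citet{LSS22}.
We recall the coupling of three lazy walks into one sign from recent work of Aden-Ali on that subject, and do not claim it as new.
Rounding one bit at a time goes back to \citet{LSV86}.

Section~\ref{sec:prelim} states what we need from the OCS and sets up the primal dual framework.
Section~\ref{sec:algorithm} gives the matching algorithm and its analysis, with the OCS as a black box.
Section~\ref{sec:ocs} constructs the OCS and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Sub-exponential Random Variables}

We write $t^+=\max\{t,0\}$, and measure errors in the Orlicz norm
\[
    \|Z\|=\inf\big\{s>0:\E\,e^{|Z|/s}\le2\big\}~.
\]
It satisfies the triangle inequality and $\E|Z|\le\|Z\|$.
If $|Z|\le t$ always, then $\|Z\|\le t/\ln2\le\frac32t$.
Throughout, $W$ denotes a Laplace random variable with density $\frac12e^{-|t|}$, so that $\E W=0$ and $\E W^2=2$.

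\begin{lemma}
    \label{lem:hinge}
    If $\E Z=0$ and $\|Z\|\le\sigma/2$, then for every real $\mu$:
    \[
        \E(\mu-Z)^+\le\mu^++\frac\sigma2e^{-|\mu|/\sigma}=\E(\mu+\sigma W)^+~.
    \]
\end{lemma}

\begin{proof}
    The equality is a direct integration.
    Since $\E Z=0$, the left side is at most $\mu^++\E(|Z|-|\mu|)^+$.
    Applying $t^+\le se^{t/s-1}$ with $s=\sigma/2$ bounds the last expectation by $\frac\sigma2\cdot\frac2e\cdot e^{-2|\mu|/\sigma}$.
\end{proof}

\subsection{Online Correlated Selection}

In each round $j$, a multiway OCS receives a probability vector $(x_{ij})_i$ over a finite set of candidates, and selects one candidate.
The vectors are fixed in advance but revealed online.
Let $X_{ij}$ indicate that $i$ is selected in round $j$.
For a fixed set $S$ of rounds, define
\[
    x_i(S)=\sum_{j\in S}x_{ij}~,\qquad
    N_i(S)=\sum_{j\in S}X_{ij}~,\qquad
    Z_i(S)=N_i(S)-x_i(S)~.
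\]

\begin{definition}
    \label{def:ocs}
    Let $0<\eps\le1$.
    An OCS is \emph{$(\eps,C)$-balanced} if the following hold for every input and every candidate $i$.
    \begin{enumerate}
        \item (Marginals) $\E X_{ij}=x_{ij}$ in every round $j$.
        \item (Bias) Conditioned on everything that precedes round $j$, the probability that $X_{ij}=1$ lies between $(1-\eps)x_{ij}$ and $(1+\eps)x_{ij}$.
        \item (Balance) $\|Z_i(I)\|\le C$ for every interval $I$ of rounds.
    \end{enumerate}
\end{definition}

The bias condition gives some control over arbitrary sets of rounds.

\begin{lemma}
    \label{lem:subset}
    For an $(\eps,C)$-balanced OCS, a candidate $i$, and a fixed set $S$ of rounds:
    \begin{enumerate}
        \item $\|Z_i(S)\|\le C_1+2\eps\,x_i(S)$, where $C_1=4+8/\eps$.
        \item If $K$ is an integer and $x_i(S)\le K/4$, then $\E\min\{K,N_i(S)\}\ge(1-2e^{-K/6})\,x_i(S)$.
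    \end{enumerate}
\end{lemma}

\begin{proof}
    Write $x=x_i(S)$ and $N=N_i(S)$.
    Let $p_j\le2x_{ij}$ be the conditional probability in the bias condition.

    \emph{(Part 1)}
    Let $M=\sum_{j\in S}(X_{ij}-p_j)$.
    Then $|Z_i(S)-M|\le\eps x$, so this difference has norm at most $\frac32\eps x$.
    For $|\theta|\le1$, the conditional expectation of $e^{\theta(X_{ij}-p_j)}$ is at most $e^{p_j(e^\theta-1-\theta)}\le e^{2x_{ij}\theta^2}$.
    Taking $\theta=\pm1/(1+\sqrt x)$ gives $\E\,e^{|\theta M|}\le2e^2<2^4$.
    By Jensen's inequality,
    \[
        \|M\|\le4(1+\sqrt x)\le4+\frac8\eps+\frac{\eps x}2~.
    \]

    \emph{(Part 2)}
    The bias condition gives $\E\,2^N\le e^{2x}$.
    Since $(N-K)^+\le2^{-K}(2^N-1)$,
    \[
        \E(N-K)^+\le2^{-K}\cdot2xe^{2x}\le2x\cdot2^{-K}e^{K/2}\le2xe^{-K/6}~.
    \]
    Subtracting this from $\E N=x$ proves the claim.
\end{proof}

\subsection{CCDF Viewpoint}

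For an offline vertex $i$ and a weight-level $w>0$, let $S_i(w)=\{j:w_{ij}\ge w\}$.
Exactly $\min\{k_i,N_i(S_i(w))\}$ of the edges that $i$ keeps have weight at least $w$.
This is the capacitated form of the complementary cumulative distribution function (CCDF) viewpoint.
The expected objective of the algorithm is therefore
\begin{equation}
    \label{eqn:ccdf}
    \alg=\sum_{i\in L}\int_0^\infty V_i(w)\,dw~,
    \qquad\text{where}\quad
    V_i(w)=\E\min\big\{k_i,N_i(S_i(w))\big\}~.
\end{equation}

\subsection{Online Primal Dual}

The algorithm maintains deterministic dual variables, with objective
\[
    \dual=\sum_{i\in L}k_i\alpha_i+\sum_{j\in R}\beta_j~.
\]

\begin{lemma}
    \label{lem:primal-dual}
    Suppose that the following hold at the end of every instance.
    \begin{enumerate}
        \item (Objectives) $\dual\le(1+\eta)\alg$.
        \item (Approximate Dual Feasibility) $\alpha_i,\beta_j\ge0$ and $\alpha_i+\beta_j\ge\Gamma w_{ij}$ for all $i$ and $j$.
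    \end{enumerate}
    Then the algorithm is $\frac\Gamma{1+\eta}$-competitive.
\end{lemma}

\begin{proof}
    Sum the second condition over the edges kept by an optimal assignment.
    Each $i$ occurs at most $k_i$ times and each $j$ at most once.
    Hence $\dual$ is at least $\Gamma$ times the optimum.
\end{proof}

\section{Online Primal Dual Algorithm}
\label{sec:algorithm}

In this section we assume an $(\eps,C)$-balanced OCS with $\eps=\frac1{400}$.
With $C_1$ as in Lemma~\ref{lem:subset}, let
\[
    \sigma_0=3(C+4C_1)~.
\]
We also assume that every capacity is at least $30\sigma_0$.

\subsection{Algorithm}

Fix an offline vertex $i$, and write $K=k_i$.
We account for the rounding error by pretending that the capacity is the random number $K+\sigma W$.
For a fractional mass $\tau\ge0$ and a scale $\sigma>0$, define
\begin{align*}
    u(\tau,\sigma)&=\E(K+\sigma W-\tau)^+~,&
    b(\tau,\sigma)&=\E\Big[1-e^{-(K+\sigma W-\tau)^+/K}\Big]~,\\
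    \ell(\tau,\sigma)&=u(\tau,\sigma)-K\,b(\tau,\sigma)~,&
    a(\tau,\sigma)&=\Gamma_K-b(\tau,\sigma)~,
\end{align*}
where $\Gamma_K=b(0,\sigma_0)$.
Here $u$ will bound the unused capacity at a weight-level.
The functions $a$ and $b$ are the shares of the offline and online vertices, and $\ell$ serves as a potential.

\begin{lemma}
    \label{lem:functions}
    For $\tau\ge0$ and $\sigma_0\le\sigma\le\sigma'\le K/20$:
    \begin{enumerate}
        \item $b$ is continuous and non-increasing in $\tau$, and $\partial\ell/\partial\tau=-b$.
        \item $\ell(\tau,\sigma')-\ell(\tau,\sigma)\le(\sigma'^2-\sigma^2)/K$.
        \item If $\tau\le K/2$, then $b(\tau,\sigma')\le b(\tau,\sigma)$.
        \item $a(\tau,\sigma)\ge\min\{\tau,K/2\}/(6K)$.
        \item $\Gamma_K\ge1-\frac1e-\sigma_0^2/K^2$.
    \end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:functions}.

For each weight-level $w>0$, vertex $i$ stores a \emph{mass} $\tau_i(w)$ and an \emph{exposure} $q_i(w)$, both initially $0$.
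Suppose that $i$ gets a fraction $x$ of an online vertex $j$.
From the viewpoint of level $w$, round $j$ has one of three types, each with its own update:
\begin{equation}
    \label{eqn:update}
    \begin{array}{lll}
        \textit{useful:} & w_{ij}\ge w~; & \text{increase $\tau_i(w)$ by $x$}~,\\[.5ex]
        \textit{early gap:} & w_{ij}<w\text{ and }\tau_i(w)\le K/2~; & \text{increase $q_i(w)$ by $x\,\tau_i(w)$}~,\\[.5ex]
        \textit{late gap:} & w_{ij}<w\text{ and }\tau_i(w)>K/2~; & \text{change nothing}~.
    \end{array}
\end{equation}
The exposure determines the scale of the level, and the levels together determine the dual variable:
\begin{equation}
    \label{eqn:alpha}
    \sigma_i(w)^2=\sigma_0^2+\frac{\min\{q_i(w),K^2\}}{800}~,
    \qquad
    \alpha_i=\int_0^\infty a\big(\tau_i(w),\sigma_i(w)\big)\,dw~.
\end{equation}
Since $K\ge30\sigma_0$, we always have $\sigma_0\le\sigma_i(w)\le K/20$.
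The integrand is a step function, and it vanishes above the largest weight seen at $i$.

Let $\alpha_i[x]$ be the value that $\alpha_i$ would have after the update \eqref{eqn:update} with fraction $x$.
The \emph{offer} of $i$ to $j$ is
\[
    d_{ij}(x)=\Gamma_{k_i}w_{ij}-\alpha_i[x]~.
\]
By Parts~1 and~3 of Lemma~\ref{lem:functions}, $\alpha_i[x]$ is continuous and non-decreasing in $x$.
So the offer is continuous and non-increasing.
Algorithm~\ref{alg:primal-dual} equalizes the offers.

\begin{algorithm}[t]
    \caption{Online Primal Dual Matching with Capacities}
    \label{alg:primal-dual}
    \medskip
    \textbf{State variables:} $\tau_i(w)$ and $q_i(w)$ for all $i\in L$ and $w>0$, initially $0$.

    \medskip
    \textbf{On the arrival of an online vertex $j$:}
    \begin{enumerate}
        \item Find $x_{ij}\ge0$ with $\sum_ix_{ij}\le1$, and $\beta_j\ge0$, such that:
        \begin{enumerate}
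            \item $d_{ij}(x_{ij})\le\beta_j$ for all $i$, with equality if $x_{ij}>0$;
            \item $\sum_ix_{ij}=1$ if $\beta_j>0$.
        \end{enumerate}
        \item Apply the update \eqref{eqn:update} to each $i$, with $x=x_{ij}$.
        \item Give the remaining probability to a dummy candidate, and pass the vector to the OCS.
        \item Assign $j$ to the selected vertex, or discard it if the dummy is selected.
    \end{enumerate}
\end{algorithm}

Step~1 is always feasible.
Its conditions are the optimality conditions for maximizing the concave function $\sum_i\int_0^{x_i}d_{ij}(t)\,dt$ subject to $x\ge0$ and $\sum_ix_i\le1$, with multiplier $\beta_j$.
We break ties deterministically.
The fractions then depend only on the instance, so the guarantees of the OCS apply to them.

\subsection{Online Primal and Dual Analysis}

We compare the two objectives level by level.
Fix a vertex $i$ and a level $w$, and drop them from the notation.
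Let $S=S_i(w)$ be the set of useful rounds.
Let $\tau=x(S)$, $q$, and $\sigma$ be the final values of the state, and let $h$ be the total fraction that $i$ gets in late gap rounds.

\subsubsection{Lower Bound of the Algorithm Objective}

\begin{lemma}
    \label{lem:primal}
    We have $V\ge K-u(\tau,\sigma)-h/12$.
\end{lemma}

\begin{proof}
    We split the rounds at a time $m$.
    Before $m$ we bound the error on the useful rounds directly.
    After $m$ we bound the error on all rounds, and subtract the error on the gap rounds.

    For $0\le m\le T$, let $S_m=S\cap[1,m]$, and let $E_m$ be the set of early gap rounds after round $m$.
    Fix the least $m$ with $x(S_m)\ge x(E_m)$; it exists because $E_T$ is empty.
    Writing $\bar q=\min\{q,K^2\}$, we claim that
    \begin{equation}
        \label{eqn:split}
        x(E_m)\le x(S_m)\le1+\sqrt{\bar q}~.
    \end{equation}
    This is clear if $m=0$.
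    Otherwise $x(E_{m-1})>x(S_{m-1})$, so $E_{m-1}$ is nonempty.
    In each of its rounds, the mass of the level lies between $x(S_{m-1})$ and $K/2$.
    Hence $x(S_{m-1})\le K/2$ and
    \[
        q\ge x(S_{m-1})\,x(E_{m-1})\ge x(S_{m-1})^2~.
    \]
    Since $x(S_m)\le x(S_{m-1})+1$, this proves \eqref{eqn:split}.

    Let $I=\{m+1,\dots,T\}$, and let $H$ be the set of late gap rounds in $I$.
    Then
    \[
        Z(S)=Z(S_m)+Z(I)-Z(E_m)-Z(H)~.
    \]
    Let $Z_2=Z(H)$ if $x(H)>24C_1$, and let $Z_2=0$ otherwise.
    Let $Z_1=Z(S)+Z_2$.
    Both have mean zero.
    In the first case, Lemma~\ref{lem:subset} gives
    \[
        \E|Z_2|\le C_1+2\eps\,x(H)\le\frac{x(H)}{12}\le\frac h{12}~.
    \]
    In the second case, $Z_1$ contains the term $-Z(H)$, whose norm is at most $C_1+48\eps C_1$.
    In either case, the balance condition, Lemma~\ref{lem:subset}, and \eqref{eqn:split} give
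    \[
        \|Z_1\|\le2\Big(C_1+2\eps\big(1+\sqrt{\bar q}\big)\Big)+C+(1+48\eps)C_1
        \le\frac{\sigma_0}3+\frac{\sqrt{\bar q}}{100}~.
    \]
    Therefore $4\|Z_1\|^2\le\frac89\sigma_0^2+\frac{\bar q}{1250}\le\sigma^2$.
    By Lemma~\ref{lem:hinge},
    \[
        K-V=\E(K-\tau-Z_1+Z_2)^+\le\E(K-\tau-Z_1)^++\E|Z_2|\le u(\tau,\sigma)+\frac h{12}~.
        \qedhere
    \]
\end{proof}

\subsubsection{Upper Bound of the Dual Objective}

Let $a_j$ and $b_j$ be the values of $a$ and $b$ at the level just after round $j$.
The \emph{dual share} of the level is
\[
    Q=K\,a(\tau,\sigma)+\sum_{j\in S}x_{ij}\,b_j-\sum_{j\notin S}x_{ij}\,a_j~.
\]
Step~1 of the algorithm ensures that $\beta_j=\sum_ix_{ij}d_{ij}(x_{ij})$.
Moreover, $d_{ij}(x_{ij})$ is the integral of $b_j$ over the levels $w\le w_{ij}$, minus the integral of $a_j$ over the levels $w>w_{ij}$.
Consequently,
\begin{equation}
    \label{eqn:dual}
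    \dual=\sum_{i\in L}\int_0^\infty Q_i(w)\,dw~.
\end{equation}

\begin{lemma}
    \label{lem:dual}
    We have $Q\le u(0,\sigma_0)-u(\tau,\sigma)-h/12$.
\end{lemma}

\begin{proof}
    By the definitions of $a$ and $\ell$,
    \[
        Q-u(0,\sigma_0)+u(\tau,\sigma)
        =\ell(\tau,\sigma)-\ell(0,\sigma_0)+\sum_{j\in S}x_{ij}\,b_j-\sum_{j\notin S}x_{ij}\,a_j~.
    \]
    We bound the contribution of each round $j$ to the right side, using Lemma~\ref{lem:functions}.

    \paragraph{Case 1: Useful round.}
    By Part~1, $\ell$ decreases by at least $x_{ij}b_j$.
    The contribution is at most $0$.

    \paragraph{Case 2: Early gap round.}
    Let $\tau'\le K/2$ be the current mass.
    The squared scale grows by at most $x_{ij}\tau'/800$.
    By Part~2, $\ell$ grows by at most $x_{ij}\tau'/(800K)$.
    By Part~4, this is at most $x_{ij}a_j$.
    The contribution is again at most $0$.

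    \paragraph{Case 3: Late gap round.}
    Here $\ell$ does not change, and $a_j\ge\frac1{12}$ by Part~4.
    The contribution is at most $-x_{ij}/12$.

    \medskip
    Summing over the rounds proves the lemma.
\end{proof}

\subsubsection{Comparing the Objectives}

\begin{lemma}
    \label{lem:objectives}
    If all capacities are at least $k\ge30\sigma_0$, then $\dual\le(1+e^{-k/\sigma_0})\,\alg$.
\end{lemma}

\begin{proof}
    By \eqref{eqn:ccdf} and \eqref{eqn:dual}, it suffices to prove $Q\le(1+e^{-K/\sigma_0})V$ at every level.

    Suppose first that $\tau\le K/4$.
    The function $u$ is $1$-Lipschitz in the mass.
    It is also non-decreasing in the scale, by the formula in Lemma~\ref{lem:hinge}.
    Thus Lemma~\ref{lem:dual} gives $Q\le\tau$.
    By Part~2 of Lemma~\ref{lem:subset},
    \[
        Q\le\frac V{1-2e^{-K/6}}\le(1+4e^{-K/6})V\le(1+e^{-K/\sigma_0})V~,
    \]
    where we use $K\ge30\sigma_0$ and $\sigma_0\ge12$.

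    Now suppose that $\tau>K/4$.
    Lemmas~\ref{lem:primal} and~\ref{lem:dual} give
    \[
        Q-V\le u(0,\sigma_0)-K=\frac{\sigma_0}2e^{-K/\sigma_0}~.
    \]
    Some initial segment of $S$ has mass between $K/4-1$ and $K/4$.
    Applying Part~2 of Lemma~\ref{lem:subset} to it shows that $V\ge\frac12(K/4-1)\ge\sigma_0$.
    Hence $Q-V\le e^{-K/\sigma_0}V$.
\end{proof}

\subsubsection{Approximate Dual Feasibility}

\begin{lemma}
    \label{lem:feasibility}
    If all capacities are at least $k\ge30\sigma_0$, then the second condition of Lemma~\ref{lem:primal-dual} holds with $\Gamma=1-\frac1e-\sigma_0^2/k^2$.
\end{lemma}

\begin{proof}
    Each $\alpha_i$ starts at $0$ and never decreases, because $\alpha_i[x]$ is non-decreasing in $x$.
    Each $\beta_j$ is nonnegative by construction.
    Just after round $j$, Step~1(a) says that $\alpha_i+\beta_j\ge\Gamma_{k_i}w_{ij}$, and this remains true afterwards.
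    Finally, $\Gamma_{k_i}\ge\Gamma$ by Part~5 of Lemma~\ref{lem:functions}.
\end{proof}

\subsection{Gain Sharing Functions: Proof of Lemma~\ref{lem:functions}}
\label{sec:functions}

Write $z=1-\tau/K$, $\theta=\sigma/K\le\frac1{20}$, and $Y=z+\theta W$.
Let $\Phi(t)=t^+-1+e^{-t^+}$.
Its derivative $\Phi'(t)=1-e^{-t^+}$ is non-decreasing and $1$-Lipschitz.
We have
\[
    \ell=K\,\E\,\Phi(Y)~,\qquad b=\E\,\Phi'(Y)~.
\]
Part~1 follows immediately.
Part~2 follows by integrating
\[
    \frac{\partial\ell}{\partial\sigma}
    =\E\big[W\big(\Phi'(z+\theta W)-\Phi'(z)\big)\big]
    \le\theta\,\E W^2=\frac{2\sigma}K~.
\]

For $z\ge0$, the event $Y<0$ has probability $\frac12e^{-z/\theta}$.
Conditioned on it, $-Y$ is exponential with mean $\theta$.
Since $\E\,e^{-\theta W}=1/(1-\theta^2)$, we obtain
\begin{equation}
    \label{eqn:b}
    b=1-\frac{e^{-z}}{1-\theta^2}+\frac{\theta\,e^{-z/\theta}}{2(1-\theta)}~.
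\end{equation}
Setting $z=1$ and $\theta=\sigma_0/K$ gives Part~5.
For $\frac12\le z\le1$, differentiating \eqref{eqn:b} gives
\[
    \frac{\partial b}{\partial\theta}
    =-\frac{2\theta e^{-z}}{(1-\theta^2)^2}
    +\frac{e^{-z/\theta}}2\bigg(\frac1{(1-\theta)^2}+\frac z{\theta(1-\theta)}\bigg)
    \le-\frac{2\theta}e+\frac{e^{-1/(2\theta)}}\theta~.
\]
This is negative, because $t^2e^{-t/2}\le400e^{-10}<2/e$ for $t=1/\theta\ge20$.
Part~3 follows.

Finally, for $\frac12\le z\le1$, the event $-\frac12<\theta W\le0$ forces $0<Y\le1$.
Hence
\[
    -\frac{\partial b}{\partial\tau}
    =\frac{\E\big[e^{-Y}\mathbf1_{Y>0}\big]}K
    \ge\frac{1-e^{-10}}{2eK}\ge\frac1{6K}~.
\]
Let $\tau'=\min\{\tau,K/2\}$.
Parts~1 and~3 and the last inequality give
\[
    a(\tau,\sigma)\ge a(\tau',\sigma)\ge a(\tau',\sigma_0)\ge\frac{\tau'}{6K}~,
\]
which is Part~4.
\qed

\section{Balanced Online Correlated Selection}
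\label{sec:ocs}

This section proves the following lemma.

\begin{lemma}
    \label{lem:ocs}
    For every $0<\eps\le1$, there is an $(\eps,1200/\eps)$-balanced OCS.
\end{lemma}

\subsection{Algorithm}

\paragraph{Two candidates.}
We start with a \emph{two-way selector}, which receives pairs of distinct candidates and has a parameter $0.9\le\lambda<1$.
Let $\pi$ be the distribution on integer vectors, indexed by the candidates, whose coordinates are independent and equal to $n$ with probability proportional to $\lambda^{|n|}$.

The selector runs three Metropolis walks, each with stationary distribution $\pi$.
A single walk may stay put, in which case it selects nobody.
We couple the three walks so that their steps always add up to $+1$ or $-1$.
Algorithm~\ref{alg:two-way} gives the details, with $e_i$ denoting the unit vector of candidate $i$.

\begin{algorithm}[t]
    \caption{Two-way Selector with Parameter $\lambda$}
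    \label{alg:two-way}
    \medskip
    \textbf{State variables:} vectors $g^1,g^2,g^3$, initially drawn independently from $\pi$.

    \medskip
    \textbf{On receiving a pair $(i,i')$:}
    \begin{enumerate}
        \item Let $v=e_i-e_{i'}$. For $r\in\{1,2,3\}$, let
        $p_r^\pm=\frac14\min\big\{1,\pi(g^r\pm v)/\pi(g^r)\big\}$.
        \item Let $t=\frac12\big(\sum_r(p_r^++p_r^-)-1\big)$, and draw $(s_1,s_2,s_3)$ as follows.
        \begin{enumerate}
            \item With probability $t$, it is uniform over the six non-constant vectors in $\{\pm1\}^3$.
            \item For each $r$ and each sign, with probability $p_r^\pm-\frac t2$, it has $s_r=\pm1$ and its other two entries are $0$.
        \end{enumerate}
        \item Add $s_rv$ to $g^r$ for each $r$.
        \item Select $i$ if $s=s_1+s_2+s_3$ equals $+1$, and select $i'$ if it equals $-1$.
    \end{enumerate}
\end{algorithm}

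Step~2 is well defined.
Each $p_r^\pm$ lies in $[\lambda^2/4,1/4]\subseteq[1/6,1/4]$.
So $0\le t\le\frac14$, and all the listed probabilities are nonnegative.
They sum to $t+(1+2t)-3t=1$.

\paragraph{Many candidates.}
The OCS rounds a probability vector from its least significant bit to its most significant one.
Each bit position $n\ge1$ has its own independent two-way selector, with parameter
\[
    \lambda_n=1-\frac\eps{10}\,2^{-n/2}~.
\]
A selector is initialized when it is first needed, and keeps its state across rounds.
See Algorithm~\ref{alg:multiway}.

\begin{algorithm}[t]
    \caption{Balanced Online Correlated Selection}
    \label{alg:multiway}
    \medskip
    \textbf{On receiving the probability vector $(x_{ij})_i$ of round $j$:}
    \begin{enumerate}
        \item Let $B=\lceil2\log_2(j+1)\rceil$.
        Number the candidates $1,2,\dots$, and let $P_i=\sum_{i'\le i}x_{i'j}$.
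        Draw $U$ uniformly from $[0,1)$, and set
        \[
            y_i=2^{-B}\big(\lfloor2^BP_i+U\rfloor-\lfloor2^BP_{i-1}+U\rfloor\big)~.
        \]
        \item For $n=B,B-1,\dots,1$:
        \begin{enumerate}
            \item Pair up, in index order, the candidates $i$ for which $2^ny_i$ is odd.
            \item Pass each pair to selector $n$.
            Add $2^{-n}$ to the entry of the selected candidate, and subtract $2^{-n}$ from the entry of the other one.
        \end{enumerate}
        \item Return the candidate with $y_i=1$.
    \end{enumerate}
\end{algorithm}

When position $n$ is reached, $y$ is a probability vector whose entries are multiples of $2^{-n}$.
The integers $2^ny_i$ sum to the even number $2^n$, so the odd ones can be paired.
Afterwards, all entries are nonnegative multiples of $2^{-(n-1)}$.
Thus $y$ ends as a unit vector.

\subsection{Analysis: Proof of Lemma~\ref{lem:ocs}}

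\begin{lemma}
    \label{lem:two-way}
    For any fixed sequence of pairs, Algorithm~\ref{alg:two-way} has the following properties.
    \begin{enumerate}
        \item Every sign $s$ has mean $0$.
        \item Conditioned on the past, the mean of $s$ is at most $\frac32(1-\lambda)$ in absolute value.
        \item Fix a candidate and an interval of the sequence.
        Among the pairs in the interval that contain the candidate, the number it wins minus the number it loses has norm at most $48/(1-\lambda)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Conditioned on the past, $s_r=\pm1$ with probability $\frac t2+(p_r^\pm-\frac t2)=p_r^\pm$.
    This depends only on $g^r$, and satisfies detailed balance for $\pi$.
    Hence each $g^r$ has distribution $\pi$ at all times.
    In particular $\E s_r=0$, which gives Part~1.
    Part~2 holds because $|p_r^+-p_r^-|\le\frac14(1-\lambda^2)\le\frac12(1-\lambda)$.

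    The quantity in Part~3 is the change in the candidate's coordinate of $g^1+g^2+g^3$ over the interval.
    It is a signed sum of six variables, each distributed as one coordinate $G$ of $\pi$.
    Let $\theta=(1-\lambda)/8$.
    Then $\lambda e^\theta\le\lambda+(1-\lambda)/4$, and so
    \[
        \E\,e^{\theta|G|}
        =\frac{1-\lambda}{1-\lambda e^\theta}\cdot\frac{1+\lambda e^\theta}{1+\lambda}
        \le\frac43\cdot\frac32=2~.
    \]
    Thus $\|G\|\le8/(1-\lambda)$, and Part~3 follows from the triangle inequality.
\end{proof}

We now verify the three conditions of Definition~\ref{def:ocs}.
The pairs sent to selector $n$ are determined by the input, the variables $U$, and the selectors $n'>n$.
None of these depends on selector $n$.
After conditioning on them, we may therefore apply Lemma~\ref{lem:two-way} to selector $n$.

\paragraph{Marginals.}
Step~1 gives $\E y_i=x_{ij}$.
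By Part~1 of Lemma~\ref{lem:two-way}, every later change to $y_i$ has mean zero.

\paragraph{Bias.}
Since $U$ is fresh, Step~1 gives $y_i$ the mean $x_{ij}$ even conditioned on the past.
Position $n$ changes $y_i$ at most once, and only when $y_i\ge2^{-n}$.
By Part~2 of Lemma~\ref{lem:two-way}, the conditional mean of the new value is within a factor $1\pm\eps_n$ of the old value, where $\eps_n=\frac32(1-\lambda_n)$.
We have $\sum_{n\ge1}2^{-n/2}=1+\sqrt2$, and hence $\sum_n\eps_n\le\eps/2$.
It follows that $\prod_n(1+\eps_n)\le1+\eps$ and $\prod_n(1-\eps_n)\ge1-\eps$.

\paragraph{Balance.}
Fix a candidate $i$ and an interval $I$ of rounds.
Step~1 contributes at most $\sum_j(j+1)^{-2}<1$ to $Z_i(I)$ in absolute value.
The rounds of $I$ correspond to an interval of the pairs sent to selector $n$.
By Part~3 of Lemma~\ref{lem:two-way}, position $n$ contributes a term of norm at most $2^{-n}\cdot48/(1-\lambda_n)$.
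This bound holds conditionally, and therefore also unconditionally.
Altogether,
\[
    \|Z_i(I)\|\le\frac32+\frac{480}\eps\sum_{n\ge1}2^{-n/2}\le\frac{1200}\eps~.
\]
This proves Lemma~\ref{lem:ocs}.
\qed

\subsection{Application: Proof of Theorem~\ref{thm:main}}

Use the OCS of Lemma~\ref{lem:ocs} with $\eps=\frac1{400}$.
Then $\sigma_0$ is an absolute constant, smaller than $1.5\cdot10^6$.
If $k\ge30\sigma_0$, Lemmas~\ref{lem:primal-dual}, \ref{lem:objectives}, and~\ref{lem:feasibility} show that Algorithm~\ref{alg:primal-dual} has competitive ratio at least
\[
    \frac{1-\frac1e-\sigma_0^2/k^2}{1+e^{-k/\sigma_0}}
    \ge1-\frac1e-\frac{2\sigma_0^2}{k^2}~,
\]
where we use $e^{-t}\le t^{-2}$.
Let $c=900\sigma_0^2$.
For $k<30\sigma_0$ the claimed ratio is negative, so any algorithm attains it.
\qed

\section{Conclusions}

For capacities at least $k$, the best randomized competitive ratio lies within $O(1/k^2)$ of $1-\frac1e$, whereas the best deterministic ratio stays $\Theta(1/k)$ away.
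The proof uses two facts about the OCS: its error is bounded on intervals, and its conditional bias is small.
The slack in the dual absorbs everything else.

The unit-capacity problem remains open, with the optimal ratio between $0.6$ and $1-\frac1e$.
Our method cannot narrow this range as it stands, because a constant rounding error is as large as a unit capacity.
A natural intermediate question is whether the ratio $1-\frac1e$ is attained exactly once all capacities exceed some constant.

\end{document}
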